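\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{dfn}{\medskip\refstepcounter{thm}
\noindent{\bf Definition \thesection.\arabic{thm}\ }}{\medskip}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\it #1}:\ }{\hfill$\square$\medskip}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\def\eq#1{{\rm(\ref{#1})}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\w{\wedge}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
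\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{The Sharp Threshold for Unobstructed Deformations of Asymptotically Conical Coassociative 4-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\large\bf Abstract}
\end{center}

\noindent Let $N$ be a coassociative 4-fold in $\R^7$ which is asymptotically conical with rate $\lambda<1$. Lotay proved that its moduli space of deformations with the same cone and rate is smooth for generic $\lambda\in[-2,1)$. We prove smoothness at every rate in this interval, with an exact dimension formula, and we show that the threshold $-2$ cannot be lowered. For each $\lambda\in[-3,-2)$ we construct a connected embedded $N$ whose moduli space is not even a topological manifold. The construction uses a gluing theorem for coassociative 4-folds which meet transversely along circles.

\section{Introduction}

This article concerns the moduli space $\cM(N,\lambda)$ of coassociative deformations of a coassociative 4-fold $N\subseteq\R^7$ which are, like $N$, \emph{asymptotically conical} (AC) with rate $\lambda$ to a fixed cone $C$. Let $\Sigma$ be the link of $C$, and let $m(\mu)$ be the multiplicity of $\mu+2$ as an eigenvalue of $\curl=*d$ on coclosed 1-forms on $\Sigma$. Let $b^2_+(N)$ be the positive index of the intersection form of $N$. We prove the following.

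\begin{thm}\label{main}
\begin{itemize}
\item[]
\item[\emph{(a)}] Let $N$ be coassociative and AC with any rate $\lambda\in[-2,1)$. Its deformations are unobstructed, and $\cM(N,\lambda)$ is a smooth manifold near $N$ of dimension
$$b^2_+(N)+\dim\Im\big(H^2(N)\to H^2(\Sigma)\big)+\sum_{-2<\mu\leq\lambda}m(\mu).$$
\item[\emph{(b)}] Let $N$ be coassociative and AC with any rate $\lambda<-2$. Near $N$, the space $\cM(N,\lambda)$ is homeomorphic to the zero set of a real analytic map germ $(\cI,0)\to(\cO,0)$ between finite-dimensional vector spaces, where
$$\dim\cI-\dim\cO=b^2_+(N)-\sum_{\lambda<\mu<-2}m(\mu).$$
If the sum is zero, then $\cO=0$ and $\cM(N,\lambda)$ is smooth near $N$.
\item[\emph{(c)}] For every $\epsilon\in(0,1)$ there is a connected embedded coassociative 4-fold $N$, AC with rate $-3$, such that for every $\lambda\in[-3,-2-\epsilon]$ the space $\cM(N,\lambda)$ fails to be a topological manifold near $N$.
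\end{itemize}
\end{thm}

\noindent Thus $-2$ is the least number $\lambda_0$ such that all the moduli spaces with rate in $[\lambda_0,1)$ are manifolds. Part (c) is the main new point. It holds on whole intervals of rates, so the singularities persist for generic $\lambda$. We do not decide whether singular moduli spaces also occur when $\lambda<-3$.

\smallskip

Theorem \ref{main} strengthens the main theorem of Lotay \cite{LotayAC}, which builds on McLean's theory in the compact case \cite{McLean} and Marshall's for AC special Lagrangians \cite{Marshall}. Lotay proves smoothness for $\lambda\in[-2,1)$ outside a discrete set. For such rates he obtains the dimension in (a) if $\lambda<0$ (see also \cite[\S3.1]{LotayObs}), and upper and lower bounds if $\lambda\geq0$. For generic $\lambda<-2$ he gives a smooth local model and a lower bound for its expected dimension, leaving open whether the moduli space can really be singular. We know of no earlier singular example.

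To prove (c) we join a quartic surface in $\C^3$ to a coassociative 4-plane, by inserting Lawlor necks \cite{Lawlor} along two circles of intersection. The idea of resolving such circles with Lawlor necks is due to Kapouleas and Lotay, who announced a construction for $\mathrm{U}(1)$-invariant configurations \cite{KapLot}. Galt has studied transverse coassociative pairs \cite{Galt} and reported progress on gluing compact ones \cite{GaltTalk}. We need a version without continuous symmetry and with control of the dependence on the neck sizes, which we prove in full. As in the gluing theorems for isolated singularities of Joyce \cite{Joyce3} and Lotay \cite{LotayObs}, the proof combines an integral estimate with local elliptic estimates.

The singularity arises as follows. Among the glued 4-folds, those with rate $\lambda$ are cut out by a single asymptotic coefficient. To leading order this is the difference of the two neck sizes multiplied by a period of a harmonic function on the quartic. We arrange for the period to change sign as the quartic moves in its family of smoothings. A second branch of the moduli space then meets the branch with equal necks.

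\smallskip

We fix notation in \S\ref{prelim} and develop the linear theory in \S\ref{linear}. Parts (a) and (b) are proved in \S\ref{deform}. The gluing theorem is the subject of \S\ref{glue}, and the quartic is constructed in \S\ref{quartic}. In \S\ref{examples} we combine them to prove (c).

\section{Asymptotically conical coassociative 4-folds}\label{prelim}

Write $\R^7=\R\oplus\C^3$ and take the $\mathrm{G}_2$ form to be
$$\varphi=dx_0\w\omega+\Im\Omega,$$
where $\omega$ and $\Omega$ are the standard K\"ahler and holomorphic volume forms. Every unit vector in $\R^7$ is the first factor of such a splitting.

A 4-fold $N$ is \emph{coassociative} if $\varphi|_N=0$. It is then minimal and is oriented by $*\varphi$ \cite{HarLaw}. The map $\jmath v=(v\lrcorner\varphi)|_N$ kills tangent vectors and identifies the normal bundle with $\Lambda^2_+T^*N$ \cite[Proposition 4.2]{McLean}. Examples are complex surfaces in $\C^3$, and products $\R\times L$ with $L$ special Lagrangian, that is, $\omega|_L=0$ and $\Im\Omega|_L=0$. The map $\sigma=-\mathrm{id}$ reverses $\varphi$ and preserves $*\varphi$, so it preserves the class of coassociative 4-folds.

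\begin{dfn}
Given a positive \emph{scale function} $s$ on a Riemannian manifold, the norm of $C^{k,1/2}_\mu$ is $\sum_{j\leq k}\sup s^{j-\mu}|\nabla^j\xi|$ plus the correspondingly weighted H\"older seminorm on balls of radius comparable to $s$. For tensors, $\xi=O(s^\mu)$ means $|\nabla^j\xi|\lesssim s^{\mu-j}$ for each $j$. On an oriented 4-manifold we put
$$\cX_\mu=C^{1,1/2}_\mu(\Lambda^2_+),\qquad \cY_\mu=\{\xi\in C^{0,1/2}_\mu(\Lambda^2):d\xi\in C^{0,1/2}_{\mu-1}\}.$$
On a cone, $s$ is the radius $r$. On an AC 4-fold, $s=r$ outside a compact set.
\end{dfn}

\begin{dfn}
Let $C$ be a cone with compact embedded link $\Sigma$, and let $\lambda<1$. A properly embedded $N$ is \emph{AC to $C$ with rate $\lambda$} if, outside a compact set, it is the graph of a normal field $O(r^\lambda)$ over $C\cap\{r>R\}$. We call this part, which may be disconnected, the \emph{end}, and we increase $R$ whenever convenient.

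The space $\cM(N,\lambda)$ consists of the coassociative 4-folds isotopic to $N$ which are AC to $C$ with rate $\lambda$. Convergence means smooth convergence on compact sets, together with convergence of the graphs on the end in every $C^k_\lambda$.
\end{dfn}

For an immersion $\iota$ into $\R^7$ and a vector field $v$ along it, Cartan's formula gives
\begin{equation}\label{cartan}
(\iota+v)^*\varphi=\iota^*\varphi+d\big(\iota^*(v\lrcorner\varphi)+\cQ(v)\big),\quad
\cQ(v)=\int_0^1\big((\iota+uv)^*-\iota^*\big)(v\lrcorner\varphi)\,du.
\end{equation}
Here $\cQ(v)$ is a sum of constant-coefficient multilinear expressions in $(v,dv,d\iota)$ and $(v,dv,dv)$. Likewise $d\cQ(v)$ is a sum of such expressions in $(dv,dv,d\iota)$ and $(dv,dv,dv)$.

For $N$ coassociative and AC, write $\cQ(\alpha)$ for $\cQ(\jmath^{-1}\alpha)$. Then $\cQ:\cX_\lambda\to\cY_{2\lambda-1}$ is a continuous polynomial vanishing to second order at $0$, and the graph of $\alpha$ is coassociative exactly when
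$$F(\alpha)=d\big(\alpha+\cQ(\alpha)\big)=0.$$
For $\nabla\alpha$ small this system is overdetermined elliptic. Rescaled Schauder estimates bound all the $C^k_\lambda$ norms of solutions, and of their differences, in terms of the $\cX_\lambda$ norm. So, as in \cite[\S4]{LotayAC}, a neighbourhood of $N$ in $\cM(N,\lambda)$ is homeomorphic to a neighbourhood of $0$ in $F^{-1}(0)\subseteq\cX_\lambda$.

The \emph{infinitesimal deformation space} is $\cI=\{\alpha\in\cX_\lambda:d\alpha=0\}$. We also write $\cH^2_+(N)$ for the closed self-dual forms in $L^2$. By \cite[Example 0.15]{Lockhart}, the closed and coclosed $L^2$ 2-forms map isomorphically onto the image of $H^2_{\rm cs}(N)$ in $H^2(N)$, compatibly with the cup product. Hence $\dim\cH^2_+(N)=b^2_+(N)$.

\section{The map {\boldmath $d$} and the exceptional set}\label{linear}

We start with a right inverse for $d$ whose norm does not depend on the geometry. It is an $L^2$ form of an observation used in \cite[\S7.2]{LotayAC}.

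\begin{lem}\label{L2}
On any oriented Riemannian 4-manifold there is a linear map $\cR:L^2(\Lambda^2)\to L^2(\Lambda^2_+)$, of norm at most $\sqrt2$, such that $d\cR\xi=d\xi$ and $\cR\xi$ depends only on $d\xi$.
\end{lem}

\begin{proof}
Let $\xi'$ be the component of $\xi$ orthogonal to the closed $L^2$ forms. It is an $L^2$ limit of forms $d^*\zeta$ with $\zeta$ compactly supported. So $*\xi'$ is closed, and therefore orthogonal to $\xi'$. Put $\cR\xi=\xi'+*\xi'$.
\end{proof}

The symbol of $d$ on $\Lambda^2_+$ is injective. Schauder estimates on balls of radius comparable to $s$ therefore give
\begin{equation}\label{Rest}
\|\cR\xi\|_{L^2}+\|\cR\xi\|_{\cX_{-2}}\lesssim\|\xi\|_{L^2}+\|d\xi\|_{C^{0,1/2}_{-3}},
\end{equation}
with a constant depending only on bounds for $d\log s$ and for the local geometry of $s^{-2}g$.

A self-dual form on $C$ can be written as $*\vartheta+r^{-1}dr\w\vartheta$, where $\vartheta(r)$ is a 1-form on $\Sigma$ and $*$ is the Hodge star of $\Sigma$. Its exterior derivative is
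\begin{equation}\label{coned}
d_\Sigma{*\vartheta}+r^{-1}dr\w*(r\partial_r\vartheta-\curl\vartheta).
\end{equation}

\begin{dfn}
Let $D(\mu)$ be the space of closed self-dual forms on $C$ whose norm is homogeneous of degree $\mu$, namely the forms $r^{\mu+2}(*\vartheta+r^{-1}dr\w\vartheta)$ with $d^*\vartheta=0$ and $\curl\vartheta=(\mu+2)\vartheta$. Thus $\dim D(\mu)=m(\mu)$. Let $\cD=\{\mu:m(\mu)>0\}$. This set is discrete and unbounded in both directions \cite{Baer}. Let $\lambda_C$ be its largest element below $-2$.
\end{dfn}

\begin{lem}\label{ends}
Let $N$ be the cone $C$, or be AC to $C$ with rate $\lambda$, and let $\mu\notin\cD$. The following hold on the end of $N$.
\begin{itemize}
\item[\emph{(a)}] There is a bounded linear map $\cY_\mu\to\cX_\mu$, $\xi\mapsto\alpha$, with $d\alpha=d\xi$.
\item[\emph{(b)}] Each $\beta\in D(\nu)$ determines, linearly, a closed self-dual form $\hat\beta=\beta+O(r^{\nu+(\lambda-1)/2})$. On $C$ we take $\hat\beta=\beta$. The map $\beta\mapsto[\hat\beta]$ is an isomorphism $D(-2)\to H^2(\Sigma)$.
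\item[\emph{(c)}] Suppose $\alpha\in\cX_{\mu'}$, $\mu'>\mu$ and $d\alpha=d\xi$ with $\xi\in\cY_\mu$. Then uniquely
$$\alpha=\sum_{\mu<\nu\leq\mu'}\hat\beta_\nu+\alpha',\qquad\beta_\nu\in D(\nu),\quad\alpha'\in\cX_\mu,$$
and $\sum|\beta_\nu|+\|\alpha'\|_{\cX_\mu}\lesssim\|\alpha\|_{\cX_{\mu'}}+\|\xi\|_{\cY_\mu}$. If $\alpha\in L^2$, then $\beta_\nu=0$ for $\nu\geq-2$.
\end{itemize}
\end{lem}

\begin{proof}
We first show that, on all of $C\setminus\{0\}$, $d$ is an isomorphism from $\cX_\mu$ to the exact 3-forms in $C^{0,1/2}_{\mu-1}$. Write such a 3-form as $\zeta_3+r^{-1}dr\w*\zeta_1$ and split $\vartheta$ and $\zeta_1$ into exact and coclosed parts on $\Sigma$. By \eq{coned}, the exact part of $\vartheta$ is determined by $d_\Sigma{*\vartheta}=\zeta_3$. The exact part of the equation $r\partial_r\vartheta-\curl\vartheta=\zeta_1$ then holds because the 3-form is closed. For the coclosed part, integrate from $r=0$ on the spectral subspace $\curl<\mu+2$, and from $r=\infty$ on the subspace $\curl>\mu+2$. Since $\mu+2$ is not in the spectrum, this gives the unique solution with $\|\vartheta(r)\|_{L^2(\Sigma)}\lesssim r^{\mu+2}$. Schauder estimates put it in $\cX_\mu$.

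Cutting off $\xi$ gives (a) on $C$. A closed self-dual form on the end of $C$ satisfies $d^*\vartheta=0$ and $r\partial_r\vartheta=\curl\vartheta$, so expanding in eigenforms gives (c) on $C$.

Now identify the ends of $N$ and $C$. The self-dual forms of $N$ are the forms $\alpha_0+B\alpha_0$, with $\alpha_0$ self-dual on $C$ and $B=O(r^{\lambda-1})$ a bundle map. If $B$ is cut off far enough out, $\alpha_0\mapsto d(\alpha_0+B\alpha_0)$ is a small perturbation of the isomorphism above. This proves (a). Applying (a) to $B\beta$ and subtracting the result from $\beta+B\beta$ gives $\hat\beta$. For $\nu=-2$ the difference $\hat\beta-\beta$ decays too fast to have nonzero periods, so Hodge theory on $\Sigma$ completes (b).

For (c), we may assume by (a) that $\alpha$ is closed. Then $d\alpha_0=-d(B\alpha_0)$ with $B\alpha_0\in\cY_{\mu'+\lambda-1}$. Apply the result on $C$ and subtract the resulting terms $\hat\beta_\nu$. The remainder is closed, and its rate has dropped by at least $(1-\lambda)/3$ or has reached $\mu$. Finitely many repetitions finish the proof.
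\end{proof}

From now on $\chi$ denotes a cut-off function; on an AC 4-fold it is supported in the end and equals $1$ near infinity.

\begin{prop}\label{inverse}
Let $N$ be AC and $\mu\notin\cD\cup\{-2\}$. There is a bounded linear map $\cR_\mu:\cY_\mu\to\cX_{\max(\mu,\lambda_C)}$ with $d\cR_\mu\xi=d\xi$.
\end{prop}

\begin{proof}
If $\mu<-2$ then $\cY_\mu\subseteq L^2$. Take $\cR_\mu=\cR$ and use \eq{Rest} and Lemma \ref{ends}(c).

If $\mu>-2$, solve $d\alpha=d\xi$ on the end, and add some $\hat\beta$ with $\beta\in D(-2)$ so that $\xi-\alpha$ is exact there. Cutting off a primitive of $\xi-\alpha$ on a fixed annulus gives $d(\xi-\chi\alpha)=d\xi'$, where $\xi'$ is compactly supported and depends linearly and boundedly on $\xi$ in $L^2$. Take $\cR_\mu\xi=\chi\alpha+\cR\xi'$.
\end{proof}

\section{The deformation theory}\label{deform}

The linear equation need only be solved at the rate of $\cQ(\alpha)$, which is strictly below $\lambda$. This is why exceptional values of $\lambda$ cause no difficulty. Fix $\mu\in(2\lambda-1,\lambda)$ outside $\cD\cup\{-2\}$.

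\begin{proof}[Proof of Theorem \ref{main}(a)]
Suppose only that $\lambda\geq\lambda_C$. Then $\cK(\alpha)=\alpha+\cR_\mu\cQ(\alpha)$ is a polynomial map of $\cX_\lambda$ to itself whose derivative at $0$ is the identity, and $F=d\circ\cK$. So near $0$ the set $F^{-1}(0)=\cK^{-1}(\cI)$ is a submanifold with tangent space $\cI$.

To find $\dim\cI$ for $\lambda\geq-2$, filter $\cI$ by the leading term in Lemma \ref{ends}(c). The forms with no terms of rate at least $-2$ make up $\cH^2_+(N)$.

Let $\alpha$ be closed and self-dual on the end, with class in the image of $H^2(N)\to H^2(\Sigma)$. By the exact sequence $H^2(N)\to H^2(\Sigma)\to H^3_{\rm cs}(N)$, we have $d(\chi\alpha)=d\xi$ with $\xi$ compactly supported. Then $\chi\alpha-\cR\xi$ is a global closed self-dual form which differs from $\alpha$ by $O(r^{\lambda_C})$. For $\beta\in D(\nu)$ with $\nu>-2$, we can add a term of rate $-2$ to $\hat\beta$ to make its class zero. So every such $\beta$ with $\nu\leq\lambda$ is the leading term of an element of $\cI$. For $\nu=-2$, the leading terms which occur are exactly those whose class comes from $H^2(N)$. Adding these contributions gives the formula.
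\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $V=\bigoplus_{\lambda<\nu<-2}D(\nu)$. For $\alpha\in L^2\cap\cX_{-2}$ with $d\alpha\in d\cY_\mu$, let $\rho(\alpha)\in V$ be the vector of its coefficients, so that $\alpha-\chi\widehat{\rho(\alpha)}\in\cX_\lambda$. Then $\cI=\cH^2_+(N)\cap\Ker\rho$. Let $\cO$ be a complement to $\rho(\cH^2_+(N))$ in $V$. Clearly $\dim\cI-\dim\cO=b^2_+(N)-\dim V$.

For $\xi\in\cY_\mu$, subtract from $\cR\xi$ an element of $\cH^2_+(N)$, chosen linearly, so that its coefficient vector $\pi\xi$ lies in $\cO$. Then subtract $\chi\widehat{\pi\xi}$, and call the result $\cR'\xi\in\cX_\lambda$. The map $\cK(\alpha)=\alpha+\cR'\cQ(\alpha)$ is an analytic local diffeomorphism of $\cX_\lambda$, and
$$F(\alpha)=d\big(\cK(\alpha)+\chi\widehat{\pi\cQ(\alpha)}\big).$$
If this vanishes, the form in brackets lies in $\cH^2_+(N)$ and its coefficient vector $\pi\cQ(\alpha)$ lies in $\cO$, so that vector is zero. Hence $F(\alpha)=0$ if and only if $\cK(\alpha)\in\cI$ and $\pi\cQ(\alpha)=0$. The required map is $\pi\circ\cQ\circ\cK^{-1}:\cI\to\cO$.
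\end{proof}

\section{Gluing along circles}\label{glue}

In this section $N_1$ and $N_2$ are coassociative and AC with rates below $-2$, to cones $C_1$ and $C_2$ with disjoint links. We assume that they meet transversely, hence in finitely many circles $\gamma_1,\ldots,\gamma_n$, and that each circle is null-homologous over $\R$ in both $N_1$ and $N_2$. On $N_i$ minus the circles we take the scale $s$ to be the distance from the circles near them, and $r$ near infinity.

\subsection{The necks and their leading terms}

Let $T$ be a unit tangent to $\gamma_j$ at a point $p$. Then $T^\perp\cong\C^3$, with complex structure $J$, and $T_pN_i=\R T\oplus\Pi_i$ for transverse special Lagrangian planes $\Pi_1,\Pi_2$. We have $\Pi_2=e^{J\Phi}\Pi_1$ for a unique symmetric endomorphism $\Phi$ of $\Pi_1$ with eigenvalues in $(0,\pi)$, and $\tr\Phi\in\{\pi,2\pi\}$. Reversing $T$ replaces $\Phi$ by $\pi-\Phi$. We orient $\gamma_j$ so that $\tr\Phi=\pi$, and let $\tau$ be arclength.

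For a positive symmetric endomorphism $b$ of $\Pi_1$ with $\det b=1$, put
\begin{gather*}
\Psi_b(u)=\int_{-\infty}^u\frac{|u'|\,(b+u'^2)^{-1}}{\sqrt{\det(b+u'^2)-1}}\,du',\\
L_b=\big\{(b+u^2)^{1/2}e^{J\Psi_b(u)}x:u\in\R,\ x\in\Pi_1,\ |x|=1\big\}.
\end{gather*}
This is a Lawlor neck. It is an embedded special Lagrangian $\R\times S^2$ asymptotic to $\Pi_1\cup e^{J\Psi_b(\infty)}\Pi_1$, and $b\mapsto\Psi_b(\infty)$ is a bijection onto the positive symmetric endomorphisms of trace $\pi$ (see \cite{Lawlor} and \cite[Example 6.11]{Joyce5}).

This bijection is a diffeomorphism. Indeed, let $\dot b\neq0$ be tangent to $\{\det b=1\}$, and put $\Delta=\det(b+u^2)$ and $B=(b+u^2)^{-1}\dot b$. Then
$$\tr\big(\dot\Psi_b(\infty)\,\dot b\big)=-\int_{-\infty}^\infty|u|\left(\frac{\Delta(\tr B)^2}{2(\Delta-1)^{3/2}}+\frac{\tr B^2}{(\Delta-1)^{1/2}}\right)du<0.$$
So we obtain a smooth family of necks $L_\tau$ along $\gamma_j$, asymptotic to $\Pi_1\cup\Pi_2$. The integrand in $\Psi_b$ is $u^{-4}+O(u^{-6})$. It follows that the ends of $L_\tau$ are the normal graphs over $X\in\Pi_i$ of
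\begin{equation}\label{neckasym}
\pm\frac{JX}{3|X|^3}+O(|X|^{-4}),
\end{equation}
with sign $+$ for $i=1$ and $-$ for $i=2$. The leading coefficient does not depend on $\tau$.

Frame $\Pi_1$ along $\gamma_j$, and hence $\Pi_2$. The exponential map of $N_i$ then gives coordinates $(\tau,s,x)\in S^1\times(0,\delta)\times S^2$ near $\gamma_j$. Under $\jmath$ the leading term of \eq{neckasym} becomes $\pm\frac13(\vol_{S^2}+s^{-2}d\tau\w ds)$, with $S^2$ oriented so that this is self-dual for the flat metric.

\begin{lem}\label{green}
There is a closed self-dual form $G_j$ on $(N_1\setminus\gamma_j)\sqcup(N_2\setminus\gamma_j)$ which is $O(r^{-2})$ and square integrable on the ends, and which near $\gamma_j$ satisfies
$$G_j=\pm\tfrac13(\vol_{S^2}+s^{-2}d\tau\w ds)+O(s^{-1}),$$
with the signs of \eq{neckasym}.
\end{lem}

\begin{proof}
Work on $N_i$. Since $\gamma_j$ is null-homologous, $\vol_{S^2}$ extends to a closed form $\xi_j$ on $N_i\setminus\gamma_j$ which vanishes near infinity. Subtracting exact forms, we can make it vanish near the other circles too. Let $\zeta=\xi_j+d(\chi s^{-1}d\tau)$, with $\chi$ a cut-off equal to $1$ near $\gamma_j$. Its anti-self-dual part $\zeta^-$ is $O(s^{-1})$, so lies in $L^2$. Put $G_j=\pm\frac13(\zeta^++\cR\zeta^-)$, which is closed away from $\gamma_j$.

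The distribution $d\cR\zeta^-=d\zeta^-$ is an integrable form of size $O(s^{-2})$. The operator $d$ on $\Lambda^2_+$ has a local left parametrix with kernel bounded by a multiple of $\mathrm{dist}^{-3}$. So near $\gamma_j$,
$$|\cR\zeta^-|(x)\lesssim1+\int\mathrm{dist}(x,x')^{-3}s(x')^{-2}\,dx'\lesssim s(x)^{-1}.$$
Schauder estimates give the derivative bounds, and the decay on the ends.
\end{proof}

\subsection{The gluing theorem}

\begin{thm}\label{gluing}
There is $\epsilon_0>0$ such that, for all small $t>0$ and all $A\in[1-\epsilon_0,1+\epsilon_0]^n$, there is an embedded coassociative 4-fold $N(t,A)$ with the following properties.
\begin{itemize}
\item[\emph{(a)}] It is diffeomorphic to the connected sum of $N_1$ and $N_2$ along the circles, and it is AC to $C_1\cup C_2$ with a rate below $-2$.
\item[\emph{(b)}] Outside a fixed neighbourhood of the circles, it is the image of $N_1\sqcup N_2$ under $x\mapsto x+W(x)$, where
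$$W=t^3\sum_jA_j\,\jmath^{-1}G_j+v,\qquad\|v\|+\|\partial_Av\|\lesssim t^{19/6}$$
in the norm of $L^2\cap C^{1,1/2}_{-2}$.
\item[\emph{(c)}] It depends continuously on $A$. If $(N_1,N_2)$ varies smoothly over a compact interval with fixed cones, it also depends continuously on that parameter, and the estimates are uniform.
\item[\emph{(d)}] If $\sigma=-\mathrm{id}$ preserves $N_1$ and $N_2$ and permutes the circles freely, the construction can be made $\sigma$-equivariant.
\end{itemize}
\end{thm}

\begin{proof}
Put $s_0=t^{2/3}$. All constants below are independent of $t$.

\smallskip\noindent\emph{Step 1: the approximate solution.}
Near $\gamma_j$ use the tubular neighbourhood map
$$\Theta(p,X_1+X_2)=\exp^{N_1}_pX_1+\exp^{N_2}_pX_2-p,\qquad X_i\in\Pi_i.$$
For $X\in\Pi_i$ and $|Y|\leq|X|$ it equals $\exp^{N_i}_pX+Y$ at $X+Y$, up to an error of order $|X||Y|$.

Parametrise $A_j^{1/3}L_\tau$ by $\ell(u,x)$, $(u,x)\in\R\times S^2$, smoothly in $\tau$ and $A_j$. We arrange that for large $|u|$ the point $\ell(u,x)$ lies on the graph over $|u|x\in\Pi_1$ if $u<0$, and over $|u|e^{J\Phi}x\in\Pi_2$ if $u>0$. This only requires altering the parametrisation in the definition of $L_b$ by a diffeomorphism close to the identity at large $|u|$. Define the $j$-th neck by
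$$(\tau,\varsigma,x)\mapsto\Theta\big(\gamma_j(\tau),\,t\,\ell(\varsigma/t,x)\big),\qquad|\varsigma|\leq2s_0.$$
On $\{s\geq s_0\}\subseteq N_1\sqcup N_2$ define the outer map by $x\mapsto x+w(x)$, where $w=t^3\sum_jA_j\jmath^{-1}G_j$.

On the overlap $s_0\leq|\varsigma|\leq2s_0$, by \eq{neckasym} and Lemma \ref{green}, the two maps differ by $O(t^3s^{-1}+t^5s^{-4})=O(t^3s^{-1})$. Interpolating with a cut-off gives embeddings $\iota_A:\tilde N\to\R^7$ of a fixed connected sum $\tilde N$.

Give $\tilde N$ the metric $g$ induced by $\iota_{\mathbf 1}$, where $\mathbf 1=(1,\ldots,1)$, and take $s$ comparable to $(t^2+\varsigma^2)^{1/2}$ on the necks. There $g$ is uniformly equivalent to $d\tau^2+d\varsigma^2+s^2g_{S^2}$. The metrics $s^{-2}g$ have uniformly bounded geometry, so \eq{Rest} holds with a uniform constant.

We claim that
\begin{equation}\label{error}
\iota_A^*\varphi=O(t^3s^{-2})\ \text{ on the necks},\qquad \iota_A^*\varphi=d\cQ(w),\ \ \cQ(w)=O(t^6s^{-5})\ \text{ elsewhere}.
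\end{equation}
The second statement is \eq{cartan}, since $\jmath w$ is closed. For the first, suppose that $|\varsigma|/t$ is large. Then $\iota_A=\exp X+Y(\tau,X)+O(t^3s^{-1})$, where $X+Y$ parametrises the rescaled Lawlor neck, and both $Y$ and $\partial_\tau Y$ are $O(t^3s^{-2})$. Every term of
$$(\exp X+Y)^*\varphi-(\exp X)^*\varphi$$
contains a factor $dY=O(t^3s^{-3})$. Replace $d\exp$ by its value on the circle, and $dY$ by the derivative of $Y$ in $X$ alone. This changes the expression by $O(t^3s^{-2})$. The result is zero, because $\R T\times L_\tau$ and $\R T\oplus\Pi_i$ are coassociative, and $(\exp X)^*\varphi$ is zero too. Where $|\varsigma|/t$ is bounded, the same freezing of coefficients gives $\iota_A^*\varphi=O(t)$. This proves \eq{error}.

The same bounds hold after differentiating in $A$, since $\ell$ is smooth and $w$ is linear in $A$. Also $\partial_A\iota_A=O(t^3s^{-2})$.

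\smallskip\noindent\emph{Step 2: a small primitive.}
We construct $\beta_A\in L^2$ with $d\beta_A=\iota_A^*\varphi$ and
\begin{equation}\label{beta}
\|\beta_A\|_{L^2}+\|d\beta_A\|_{C^{0,1/2}_{-3}}\lesssim t^{19/6}.
\end{equation}
By \eq{error}, the second term is $\lesssim t^{11/3}$. Outside the necks we start with $\cQ(w)$, whose $L^2$ norm is $\lesssim t^6s_0^{-7/2}=t^{11/3}$. On the half-neck $0\leq\pm\varsigma\leq2s_0$ put
$$\beta^\pm=\cQ(w)\big|_{\varsigma=\pm2s_0}+\int_{\pm2s_0}^\varsigma\partial_\varsigma\lrcorner\,\iota_A^*\varphi\;d\varsigma'.$$
This is a family of 2-forms on $S^1\times S^2$, and $d\beta^\pm=\iota_A^*\varphi$. Write $\beta^\pm=\beta_0+d\tau\w\beta_1$ and measure $\beta_0,\beta_1$ with the unit metric on $S^2$. By \eq{error},
$$|\beta_0|\lesssim t^6s_0^{-3}+t^3s_0\lesssim t^{11/3},\qquad|\beta_1|\lesssim t^6s_0^{-4}+t^3\!\int s^{-1}d\varsigma\lesssim t^3|\log t|.$$
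Therefore
$$\|\beta^\pm\|^2_{L^2}\lesssim\int\big(s^{-2}\sup|\beta_0|^2+\sup|\beta_1|^2\big)\,d\varsigma\lesssim t^{19/3}.$$

At $\varsigma=0$ the jump $\zeta=\beta^+-\beta^-=\zeta_0+d\tau\w\zeta_1$ is a closed form on $S^1\times S^2$, and its components obey the same bounds. Its integral $4\pi k$ over $S^2$ is independent of $\tau$. Let $\eta$ be the coexact 1-form on each $S^2$ with $d_{S^2}\eta=\zeta_0-k\vol_{S^2}$. Since $\zeta$ is closed, $\partial_\tau\eta-\zeta_1=d_{S^2}h$ for a function $h$ of mean zero on each $S^2$. Thus
$$\zeta=k\vol_{S^2}+d(\eta+h\,d\tau).$$
As $\partial_\tau\eta$ is coexact, $\|d_{S^2}h\|_{L^2}\leq\|\zeta_1\|_{L^2}$. So $|k|+\|\eta\|_{L^2}\lesssim t^{11/3}$ and $\|h\|_{L^2}\lesssim t^3|\log t|$.

On the $N_2$ side of $\tilde N$, subtract the closed form
$$k\,\xi_j+d\big(\chi(\varsigma/t)(\eta+h\,d\tau)\big).$$
Here $\xi_j$ is the form from Lemma \ref{green}, signed to equal $\vol_{S^2}$ on this half-neck, and $\chi$ is a cut-off equal to $1$ near $0$. The $L^2$ norm of this form is $\lesssim t^{-1/2}t^{11/3}+t^{1/2}t^3|\log t|\lesssim t^{19/6}$.

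After doing this for each neck, the tangential parts agree across every interface. We obtain $\beta_A$ with $d\beta_A=\iota_A^*\varphi$ as distributions, satisfying \eq{beta}. The construction is linear in the data \eq{error} and does not otherwise involve $A$. Hence $\partial_A\beta_A$ satisfies \eq{beta} as well.

\smallskip\noindent\emph{Step 3: the perturbation.}
Let $\|\cdot\|$ and $\|\cdot\|'$ be the norms on the left and right of \eq{Rest}. By \eq{error}, the tangent planes of $\iota_{\mathbf 1}$ are within $O(t)$ of coassociative planes. So the self-dual part of $v\mapsto\iota_{\mathbf 1}^*(v\lrcorner\varphi)$ is an isomorphism on the normal bundle; let $\mathsf n$ be its inverse. Put $E_A\alpha=\iota_A^*(\mathsf n\alpha\lrcorner\varphi)-\alpha$. Then
$$\|E_A\alpha\|'\lesssim(t+\epsilon_0)\|\alpha\|,\qquad\|(\partial_AE_A)\alpha\|'\lesssim\|\alpha\|.$$
Let $\cQ_A$ be the remainder \eq{cartan} for $\iota_A$. Since $s\gtrsim t$, the $C^{0,1/2}_0$ norm of $d(\mathsf n\alpha)$ is $\lesssim t^{-3}\|\alpha\|$. For $\|\alpha\|,\|\alpha'\|\leq t^3$, the form of $\cQ$ therefore gives
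\begin{gather*}
\|\cQ_A(\mathsf n\alpha)-\cQ_A(\mathsf n\alpha')\|'\lesssim t^{-3}\big(\|\alpha\|+\|\alpha'\|\big)\|\alpha-\alpha'\|,\\
\|(\partial_A\cQ_A)(\mathsf n\alpha)\|'\lesssim t^{-3}\|\alpha\|^2.
\end{gather*}
So for small $\epsilon_0$ and $t$ the map
$$\alpha\mapsto-\cR\big(\beta_A+E_A\alpha+\cQ_A(\mathsf n\alpha)\big)$$
is a contraction on a ball whose radius is a constant times $t^{19/6}$. Its fixed point satisfies $\|\alpha\|+\|\partial_A\alpha\|\lesssim t^{19/6}$. By \eq{cartan}, $\iota_A+\mathsf n\alpha$ is coassociative. Its image $N(t,A)$ is minimal, hence smooth. It is embedded, because $\mathsf n\alpha$ has size $\lesssim t^{1/6}s$ and derivative $\lesssim t^{1/6}$. This proves (b).

Let $C=C_1\cup C_2$. The end of $N(t,A)$ is the graph over $C$ of some $\alpha_C\in L^2\cap\cX_{-2}$ with $d\alpha_C=-d\cQ(\alpha_C)$ and $\cQ(\alpha_C)\in\cY_{-5}$. By Lemma \ref{ends}(c) it has rate $\max(\lambda_C,-4)<-2$, which proves (a). The same lemma, applied to differences, shows that continuity in $\cX_{-2}$ implies continuity at this rate.

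All choices can be made continuously in a family. The operator $\cR$ is continuous in the metric, being built from orthogonal projection onto the fixed subspace of closed $L^2$ forms. This gives (c). For (d), make the choices at one circle of each pair, transport them by $\sigma$, and use the uniqueness of the fixed point.
\end{proof}

\section{Harmonic functions on quartic surfaces}\label{quartic}

Let $X=\{f=0\}\subseteq\C\mathbb P^2$ be a smooth curve, with the metric induced by the Fubini--Study metric in which lines have curvature $4$. Let $0=e_0(X)<e_1(X)\leq\cdots$ be its Laplace eigenvalues, and $C_f\subseteq\C^3$ its cone.

A function $r^\kappa\phi$ on $C_f$ is harmonic when $\Delta\phi=\kappa(\kappa+2)\phi$ on the link. By the Bochner--Kodaira formula, eigenfunctions of weight $k\neq0$ under the Hopf action have eigenvalue at least $|k|(|k|+2)\geq3$. So the homogeneous harmonic functions of degree $\kappa\in(0,1)$ correspond to the eigenfunctions on $X$ with eigenvalue in $(0,3)$. The same holds for branched covers of $X$.

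The surface $\{f=1\}$ is AC to $C_f$ with rate $1-\deg f$. By the standard theory \cite{LockhartMcOwen,Marshall}, each homogeneous harmonic function of positive degree on $C_f$ is the leading term of a harmonic function on $\{f=1\}$. Conversely, each nonconstant harmonic function of polynomial growth has such a leading term. We write $d^ch=-dh\circ J$. If $h$ is harmonic, $dd^ch$ is anti-self-dual.

\begin{prop}\label{quarticprop}
For every $\epsilon\in(0,1)$ there are a homogeneous quartic $f$ and an interval $[\theta_0,\theta_1]$ with the following properties.
\begin{itemize}
\item[\emph{(a)}] The curve $X=\{f=0\}$ is smooth, and $\Re f>0$ on $\R^3\setminus\{0\}$.
\item[\emph{(b)}] $e_1(X)=\kappa(\kappa+2)$ with $0<\kappa<\epsilon$, and $e_2(X)>3$.
\item[\emph{(c)}] For $\theta\in[\theta_0,\theta_1]$, the surface $M^\theta=\{f=1+i\theta\}$ meets $\R^3$ transversely in exactly two circles, $\gamma^\theta$ and $-\gamma^\theta$.
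\item[\emph{(d)}] Fix an eigenfunction $\phi$ for $e_1(X)$, and let $h^\theta$ be harmonic on $M^\theta$ with leading term $r^\kappa\phi$. With $\gamma^\theta$ oriented continuously in $\theta$, the period $\Gamma(\theta)=\int_{\gamma^\theta}d^ch^\theta$ satisfies $\Gamma(\theta_0)\Gamma(\theta_1)<0$.
\end{itemize}
\end{prop}

We shall take $f$ close to the square of a nearly degenerate conic. The proof passes to several limits, each justified by the following compactness principle.

\begin{lem}\label{compact}
Let $Z_n$ be complex surfaces in $\C^3$, or branched covers of bounded degree of such surfaces. Suppose they converge as measures, and smoothly, sheet by sheet, away from a complex curve and the origin.
\begin{itemize}
\item[\emph{(a)}] If $H_n$ are harmonic on $Z_n$, locally uniformly bounded, and $\sup_{B_1}|H_n|=1$, then a subsequence converges to a nonzero harmonic function.
\item[\emph{(b)}] If the $Z_n$ are cones over curves $X_n$, then the eigenvalues of $X_n$ converge to those of the normalised limit curve.
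\end{itemize}
\end{lem}

\begin{proof}
The function $H_n^2$ is subharmonic, so the mean value inequality on minimal submanifolds \cite{MichaelSimon} bounds $\int_{B_2}H_n^2$ from below. Small neighbourhoods of the exceptional set have small measure, so the limit is nonzero. That set has zero capacity, so the bounded limit extends across it with locally finite energy. This proves (a).

Applied to $r^\kappa\phi$, the mean value inequality shows that $L^2$-normalised eigenfunctions with bounded eigenvalue are uniformly bounded. So orthonormal eigenfunctions subconverge to orthonormal eigenfunctions, which gives one inequality in (b). The other follows from the min-max principle, using logarithmic cut-offs at the finitely many exceptional points.
\end{proof}

\begin{proof}[Proof of Proposition \ref{quarticprop}]
Put
$$q=z_1^2+z_2^2+\eta z_3^2\quad(\eta>0),\qquad g_0=2z_1^4+2z_2^4-z_3^4.$$
For $\eta$ small and $g$ a quartic near $g_0$, the curve $\{g=0\}$ meets the conic $X_q=\{q=0\}$ transversely in eight points. Let $\tilde X$ be the double cover of $X_q$ branched at these points, with the pulled-back metric.

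\smallskip\noindent\emph{Step 1: the spectrum.}
As $(\eta,g)\to(0,g_0)$, the curve $\tilde X$ converges to two tori, the double covers of the lines $z_2=\pm iz_1$. On each line $g_0=(\sqrt2z_1)^4-z_3^4$, so the four branch points are equally spaced on an equator. Functions on the torus which are even under the deck transformation have eigenvalues $0,8,\ldots$.

We claim that the odd eigenvalues exceed $3$. Decomposing under a lift of the equatorial reflection reduces this to a mixed problem on a hemisphere, with Dirichlet conditions on two opposite quarters of the equator and Neumann conditions on the other two. The ground state $u$ is invariant under rotation by $\pi$. So in terms of latitude and longitude, $u(\cdot,\psi)=v(\cdot,2\psi)$, where $v$ vanishes on half the equator. Since $v$ depends on $\psi$, the Rayleigh quotient of $u$ is strictly greater than that of $v$. On the unit hemisphere $\{x_3>0\}$, the mixed problem with Dirichlet conditions on half the equator has the positive eigenfunction $\Re\sqrt{x_1+ix_3}$, with eigenvalue $3/4$. Rescaling to curvature $4$ proves the claim.

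By Lemma \ref{compact}(b), $e_2(\tilde X)>3$ for $(\eta,g)$ near $(0,g_0)$. Now take a test function on $X_q$ which is odd under $z_2\mapsto-z_2$ and equals $\pm1$ near the two lines, cut off logarithmically near their intersection. It shows that $X_q$ has an eigenfunction $\phi_0$, odd under this reflection, whose eigenvalue $\kappa_0(\kappa_0+2)$ tends to $0$ with $\eta$.

Fix $\eta$ so small that $\kappa_0<\epsilon$ and that $e_2(\tilde X)>3$ for all $g$ near $g_0$. Then $1$ and $\phi_0$ span the eigenfunctions on $\tilde X$ with eigenvalue at most $3$. In particular, all those which are odd under the deck transformation have eigenvalue above $3$.

\smallskip\noindent\emph{Step 2: the quadric.}
Let $M=\{q=1\}$, and let $h_0$ be the harmonic function on $M$ with leading term $r^{\kappa_0}\phi_0$ which is odd under $z_2\mapsto-z_2$. Let $U$ generate the rotations of $(z_1,z_2)$. As its eigenvalue is simple, $\phi_0$ is invariant under these rotations. It is therefore invariant under $z_3\mapsto-z_3$, which acts on $\C\mathbb P^2$ as one of them. By uniqueness, $h_0$ has the same invariances.

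Put $w_\pm=z_1\pm iz_2$. Every point with $|w_+|=|w_-|$ can be rotated to a fixed point of $z_2\mapsto-z_2$, so $\phi_0$ and $h_0$ vanish at such points. By Courant's nodal domain theorem and the Hopf lemma, we may assume that $\phi_0>0$ on $\{|w_+|>|w_-|\}$, with nonzero normal derivative on the boundary. Hence $h_0>0$ far out in $M\cap\{|w_+|>|w_-|\}$, and so throughout this region by the maximum principle.

The ellipsoid $S=M\cap\R^3$ lies in the boundary of the region, and $JU$ is transverse to that boundary wherever $U\neq0$. Identify $S$ with the unit sphere by $y=(z_1,z_2,\sqrt\eta z_3)$. Then $d^ch_0(U)|_S=k(y_3)$ for an even function $k$ with $k(\pm1)=0$. By the Hopf lemma, $k$ has no zeros in $(-1,1)$. Since $U\lrcorner\,dd^ch_0=-d\big(d^ch_0(U)\big)$, for a suitable orientation we have
$$dd^ch_0|_S=k'(y_3)\,dA,\qquad\int_Sy_3k'(y_3)\,dA=-2\pi\int_{-1}^1k\neq0.$$
Write $dA=dy_1\,d\psi$, with $\psi$ the angle around the $y_1$-axis. By the last identity and the symmetry in $y_1$, there is $a\in(0,1)$ with
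\begin{equation}\label{choosea}
\int_{\{y_1=a\}}y_3k'(y_3)\,d\psi\neq0.
\end{equation}

\smallskip\noindent\emph{Step 3: the circles.}
For small $b\neq0$ consider the real quartic
$$p=y_1^2q+b\,y_1y_3(y_1^2-a^2q).$$
On $S$ we have $p-a^2=(y_1^2-a^2)(1+by_1y_3)$. So for $l$ near $a^2$ the level set $\{p=l\}\subseteq S$ is regular and consists of two antipodal circles. Put
$$\Gamma_0(l)=\int_{\{p>l,\,y_1>0\}}dd^ch_0.$$
As $k'$ is odd, $\Gamma_0(a^2)=0$ and
$$\Gamma_0'(a^2)=-\frac1{2a}\int_{\{y_1=a\}}\frac{k'(y_3)\,d\psi}{1+aby_3}=\frac b2\int_{\{y_1=a\}}\frac{y_3k'(y_3)\,d\psi}{1-a^2b^2y_3^2}.$$
By \eq{choosea} this is nonzero for small $b\neq0$. Fix such a $b$, and fix $l_0<a^2<l_1$ close to $a^2$ with $\Gamma_0(l_0)\Gamma_0(l_1)<0$.

Fix $\varepsilon>0$ so small that Step 1 applies to $g=g_0+i\varepsilon p$, and put
$$f_\delta=q^2+\delta g,\qquad\theta=\delta\varepsilon l\quad(l_0\leq l\leq l_1).$$
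For small $\delta>0$ the curve $X_\delta=\{f_\delta=0\}$ is smooth, by Bertini's theorem and transversality at the base points of the pencil. Thus (a) holds. Away from those points $X_\delta$ is given by $q=\pm\sqrt{-\delta g}$, so $X_\delta\to\tilde X$, and (b) follows from Lemma \ref{compact}(b). Finally
$$M^\theta\cap\R^3=\{q^2+\delta g_0=1,\ p=l\},$$
which gives (c). These circles converge smoothly to $\{p=l\}\subseteq S$ as $\delta\to0$.

\smallskip\noindent\emph{Step 4: convergence of the harmonic functions.}
Let $h_\delta$ be the harmonic function on $\{f_\delta=1\}$ whose leading term is given by the first eigenfunction of $X_\delta$. Normalise it to vanish at a point $x_\delta$, where $x_\delta\to x_*\in M$. By uniqueness it is invariant under $z\mapsto iz$. The function $h^\theta(z)$ is, up to an additive constant, a positive multiple of $h_\delta(z/\zeta)$, where $\zeta^4=1+i\theta$ and $\zeta\to1$. So (d) will follow if, along a sequence $\delta\to0$, multiples of $h_\delta$ converge near $S$ to $c_1h_0+c_2$ with $c_1\neq0$.

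Fix $\kappa'\in(\kappa_0,1)$ and $R_0>|x_*|+1$. Choose $R_\delta\geq R_0$ to maximise $R^{-\kappa'}\sup_{B_R}|h_\delta|$ over $R\geq R_0$. Let $H_\delta(z)$ be the positive multiple of $h_\delta(R_\delta z)$ with $\sup_{B_1}|H_\delta|=1$. Then
$$|H_\delta|\leq\max(r,R_0/R_\delta)^{\kappa'}.$$

Suppose that $R_\delta\to\infty$ along a sequence, with $\delta^{-1}R_\delta^{-4}\to\rho\in[0,\infty]$. The rescaled surfaces $q^2=R_\delta^{-4}-\delta g$ converge to the double cover of $C_q$ branched along $\{g=\rho\}$, which is the trivial cover if $\rho=\infty$. Lemma \ref{compact}(a) gives a nonzero harmonic function $H$ on this cover with $|H|\leq r^{\kappa'}$ for all $r>0$. There is no homogeneous harmonic function of degree $\kappa'$ on $C_q$. So by separation of variables the even part of $H$ vanishes, and so does all of $H$ if $\rho=\infty$.

Thus $\rho<\infty$ and $H$ is odd. Fix $\kappa''\in(\kappa',1)$. As $R^{-\kappa''}\sup_{B_R}|H|\to0$, there are $R_n\to\infty$ with
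$$\sup_{B_R}|H|\leq(R/R_n)^{\kappa''}\sup_{B_{R_n}}|H|\qquad\text{for }R\geq R_n.$$
Rescale by $R_n$ and apply Lemma \ref{compact}(a) again. We obtain a nonzero odd harmonic function on the cone over $\tilde X$, bounded by $\max(1,r)^{\kappa''}$. By Step 1, the odd homogeneous harmonic functions which are bounded near the vertex have degree at least $1$. This is a contradiction.

So $R_\delta$ is bounded. Multiples of $h_\delta$ then subconverge smoothly to a nonzero harmonic function on $\{q=1\}\sqcup\{q=-1\}$ of growth at most $r^{\kappa'}$. The limit is invariant under $z\mapsto iz$, which exchanges the two components, and it vanishes at $x_*$. It is therefore nonconstant on $M$, where it must equal $c_1h_0+c_2$ with $c_1\neq0$.
\end{proof}

\section{Singular moduli spaces}\label{examples}

Fix $\epsilon\in(0,1)$ and the data of Proposition \ref{quarticprop}. Let $P=\R\times\R^3\subseteq\R\oplus\C^3$. This is a coassociative 4-plane, and its link is disjoint from that of $C_f$. Put $C=C_f\cup P$.

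\subsection{The leading coefficient}

We first find the exceptional rates of $C$ in $(-3,-2)$. For a general description of the rates of complex cones, see \cite{LotayStab}.

Since $\phi$ is invariant under the Hopf action, $d^c(r^\kappa\phi)=r^\kappa\vartheta$ for a nonzero 1-form $\vartheta$ on the link of $C_f$. The form $d(r^\kappa\vartheta)$ is anti-self-dual, so $\curl\vartheta=-\kappa\vartheta$. Hence
$$\beta_1=r^{-\kappa}(*\vartheta+r^{-1}dr\w\vartheta)$$
lies in $D(-2-\kappa)$, where we extend it by zero on $P$. It satisfies $\sigma^*\beta_1=\beta_1$.

\begin{lem}\label{rates}
The only element of $\cD\cap(-3,-2)$ is $\lambda_C=-2-\kappa$, and $\beta_1$ spans $D(\lambda_C)$.
\end{lem}

\begin{proof}
Let $\beta\in D(\mu)$ with $\mu\in(-3,-2)$. On $P$ the components of $\beta$ are homogeneous harmonic functions of non-integer degree, so they vanish.

On $C_f$ write $\beta=u\,\omega+\Re\varpi$ with $\varpi$ of type $(2,0)$. As $\omega$ is parallel, $u$ is harmonic, and it is homogeneous of degree $\mu$ with $\mu(\mu+2)\in(0,3)$. So either $u=0$, or $\mu=-2-\kappa$ and $u$ is a multiple of $r^\mu\phi$. It remains to see that $u=0$ forces $\beta=0$. In that case $\varpi$ is holomorphic. It is therefore a holomorphic function times the nowhere vanishing residue form $\Omega/df$, which has rate $-3$. This function is homogeneous of the non-integer degree $\mu+3$, so it is zero.
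\end{proof}

Let $N'$ be coassociative and AC to $C$ with a rate below $-2$. Its end is the graph of a form $\alpha$ with $d\alpha=-d\cQ(\alpha)$ and $\cQ(\alpha)\in\cY_{-5}$. By Lemmas \ref{ends}(c) and \ref{rates},
$$\alpha=c(N')\,\beta_1+O(r^{-3})$$
for a number $c(N')$. Applying Lemma \ref{ends}(c) to differences shows that both terms depend continuously on $\alpha\in\cX_{-2}$. Consequently, for $\lambda\in[-3,\lambda_C)$ and $c(N')=0$, we have an equality of topological spaces
\begin{equation}\label{zeroset}
\cM(N',\lambda)=c^{-1}(0)\subseteq\cM(N',\lambda_C).
\end{equation}
As $\sigma^*\varphi=-\varphi$, the map $\sigma$ acts on graphs by $\alpha\mapsto-\sigma^*\alpha$. Hence
\begin{equation}\label{odd}
c(\sigma N')=-c(N').
\end{equation}

The surface $M^\theta$ is AC with rate $-3$, and it is simply connected, being the Milnor fibre of an isolated surface singularity \cite{Milnor}. So Theorem \ref{gluing} applies to $N_1=M^\theta$ and $N_2=P$, with $\gamma_1=\gamma^\theta$ and $\gamma_2=-\gamma^\theta$. We apply it $\sigma$-equivariantly, so that $G_2=-\sigma^*G_1$, and write
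$$N_{\theta,y}=N\big(t,(1+y,1-y)\big),\qquad\theta\in[\theta_0,\theta_1],\quad|y|\leq\epsilon_0.$$
These 4-folds are connected, and $\sigma N_{\theta,y}=N_{\theta,-y}$.

\begin{prop}\label{coefficient}
There is a constant $K\neq0$ such that, uniformly in $\theta$ and $y$,
$$c(N_{\theta,y})=t^3y\,\big(K\,\Gamma(\theta)+O(t^{1/6})\big).$$
If $t$ is small and $y\neq0$, then $N_{\theta,y}$ is not $\sigma$-invariant.
\end{prop}

\begin{proof}
For a form $\alpha$ on the end of $M^\theta$ as in Lemma \ref{ends}(c), let $c(\alpha)$ be its coefficient of $\hat\beta_1$. Since $M^\theta$ is within $O(r^{-3})$ of its cone, Theorem \ref{gluing}(b) gives
$$c(N_{\theta,y})=c(\jmath W)=t^3\big((1+y)c(G_1)+(1-y)c(G_2)\big)+c(\jmath v).$$
Here $c(G_2)=-c(G_1)$. On the end $d\jmath v=-d\cQ(W)$, and $\|\partial_y\cQ(W)\|_{\cY_{-5}}\lesssim t^6$. So Lemma \ref{ends}(c) gives $|\partial_yc(\jmath v)|\lesssim t^{19/6}$. By \eq{odd} we have $c(N_{\theta,0})=0$, and therefore
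$$c(N_{\theta,y})=t^3y\big(2c(G_1)+O(t^{1/6})\big).$$

As $G_1$ is self-dual and $dd^ch^\theta$ is anti-self-dual, $G_1\w d^ch^\theta$ is closed on $M^\theta\setminus\gamma_1$. Its integral over $\{r=R\}$ tends to $c(G_1)\|\vartheta\|^2_{L^2}$ as $R\to\infty$. By Lemma \ref{green}, its integral over the boundary of a shrinking tube around $\gamma_1$ tends to $\pm\frac{4\pi}3\Gamma(\theta)$, with a sign independent of $\theta$. Stokes' theorem now gives the formula.

For the last claim, fix a $\sigma$-invariant compact domain in $P$ away from the circles. Over it $N_{\theta,y}$ is a normal graph, which is $\sigma$-invariant when $y=0$. The $y$-derivative of this graph is $t^3\jmath^{-1}(G_1-G_2)$ up to an error $\lesssim t^{19/6}$. The leading term is nonzero and changes sign under $\sigma$. So the graph is not invariant when $y\neq0$.
\end{proof}

Fix $t$ so small that the last claim holds, and that $c(N_{\theta_0,y})$ and $c(N_{\theta_1,y})$ are nonzero and of opposite signs for all $y\in(0,\epsilon_0]$. All the $N_{\theta,y}$ lie in one moduli space $\cM=\cM(N_{\theta_0,0},\lambda_C)$.

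\subsection{The symmetric locus}

\begin{lem}\label{fixed}
Near each $N_{\theta,0}$, the space $\cM$ is a smooth 4-manifold, and the fixed set $\cM^\sigma$ is a 3-dimensional submanifold.
\end{lem}

\begin{proof}
Let $N=N_{\theta,0}$. By \S\ref{deform}, $\cM$ is near $N$ a submanifold of $\cX_{\lambda_C}$ with tangent space $\cH^2_+(N)$, and $\sigma$ acts linearly by $-\sigma^*$. So we must show that $b^2_+(N)=4$, and that the $\sigma^*$-invariant part of $\cH^2_+(N)$ has dimension $1$.

First let $u\,\omega+\Re\varpi\in\cH^2_+(M^\theta)$. The harmonic function $u$ decays, so $u=0$. Then $\varpi$ is $\Omega/df$ times a holomorphic function of growth $o(r)$. This function extends to the smooth projective closure of $M^\theta$, so it is constant. Thus $b^2_+(M^\theta)=2$, and $\sigma^*=-1$ on $\cH^2_+(M^\theta)$.

Next let $I\subseteq H_2(N;\R)$ be spanned by the 2-spheres in the two necks. It is isotropic for the intersection form. Each circle bounds in both $M^\theta$ and $P$, which provides classes dual to these spheres. The Mayer--Vietoris sequence gives a $\sigma$-equivariant isometry $I^\perp/I\cong H_2(M^\theta;\R)$. So the intersection form of $N$ is that of $M^\theta$ plus two hyperbolic planes, and $b^2_+(N)=4$. As $\sigma$ exchanges the necks, the invariant part of $I$ is a line. The invariant part of the intersection form is therefore that of $M^\theta$ plus one hyperbolic plane, and its positive index is $1$.
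\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $Z=c^{-1}(0)\subseteq\cM$. By \eq{odd}, $Z$ contains $\cM^\sigma$, and in particular the path $\theta\mapsto N_{\theta,0}$. Suppose that $Z$ is a topological manifold near every point of this path. Its dimension is constant along the path, and by Lemma \ref{fixed} it is $3$ or $4$.

If the dimension is $4$, invariance of domain shows that $Z$ is a neighbourhood of $N_{\theta_0,0}$ in $\cM$. This is false, since $c(N_{\theta_0,y})\neq0$ for $y>0$.

If the dimension is $3$, invariance of domain shows that $Z=\cM^\sigma$ in a neighbourhood of the path. For small $y>0$ the path $\theta\mapsto N_{\theta,y}$ lies in that neighbourhood. The function $c$ changes sign along it, so it meets $Z$, and hence meets $\cM^\sigma$. This contradicts Proposition \ref{coefficient}.

So there is $\theta_*$ such that $Z$ is not a topological manifold near $N=N_{\theta_*,0}$. This 4-fold is connected and embedded, and it has rate $-3$ because $c(N)=0$. Since $\kappa<\epsilon$, equation \eq{zeroset} gives $\cM(N,\lambda)=Z$ for every $\lambda\in[-3,-2-\epsilon]$.
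\end{proof}

\begin{remark}
The construction stops at $\lambda=-3$ for two reasons. The quartic $M^\theta$ converges to its cone only at that rate. Moreover, rates at or below $-3$ include modes whose coefficients are not forced to vanish by the symmetry $\sigma$. A singular example with $\lambda<-3$ would require these further coefficients to vanish as well.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Baer} C.~B\"ar, {\it The Curl Operator on Odd-Dimensional Manifolds}, J.~Math.~Phys. {\bf 60}, 031501, 2019.
\bibitem{Galt} D.~Galt, {\it An Invariant for Transverse Coassociative 4-Folds}, arXiv:2410.10193.
\bibitem{GaltTalk} D.~Galt, {\it Progress Towards a Generalized Connected Sum Construction for Compact Coassociative 4-Folds}, seminar, University of Leeds, April 2025.
\bibitem{HarLaw} R.~Harvey and H.~B.~Lawson, {\it Calibrated Geometries}, Acta Math. {\bf 148}, 47--157, 1982.
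\bibitem{Joyce3} D.~D.~Joyce, {\it Special Lagrangian Submanifolds with Isolated Conical Singularities. III.~Desingularization, The Unobstructed Case}, Ann.~Global Anal.~Geom. {\bf 26}, 1--58, 2004.
\bibitem{Joyce5} D.~D.~Joyce, {\it Special Lagrangian Submanifolds with Isolated Conical Singularities. V.~Survey and Applications}, J.~Differential Geom. {\bf 63}, 279--347, 2003.
\bibitem{Lawlor} G.~Lawlor, {\it The Angle Criterion}, Invent.~Math. {\bf 95}, 437--446, 1989.
\bibitem{Lockhart} R.~B.~Lockhart, {\it Fredholm, Hodge and Liouville Theorems on Noncompact Manifolds}, Trans.~Amer.~Math.~Soc. {\bf 301}, 1--35, 1987.
\bibitem{LockhartMcOwen} R.~B.~Lockhart and R.~C.~McOwen, {\it Elliptic Differential Operators on Noncompact Manifolds}, Ann.~Sc.~Norm.~Super.~Pisa Cl.~Sci. {\bf 12}, 409--447, 1985.
\bibitem{LotayAC} J.~D.~Lotay, {\it Deformation Theory of Asymptotically Conical Coassociative 4-folds}, arXiv:math/0411116.
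\bibitem{LotayStab} J.~D.~Lotay, {\it Stability of Coassociative Conical Singularities}, arXiv:0910.5092.
\bibitem{LotayObs} J.~D.~Lotay, {\it Desingularization of Coassociative 4-folds with Conical Singularities: Obstructions and Applications}, arXiv:1209.5116.
\bibitem{KapLot} J.~D.~Lotay, {\it Gluing Coassociative 4-folds}, lecture based in part on joint work with N.~Kapouleas, Fields Institute, August 2017.
\bibitem{Marshall} S.~P.~Marshall, {\it Deformations of Special Lagrangian Submanifolds}, DPhil thesis, University of Oxford, 2002.
\bibitem{McLean} R.~C.~McLean, {\it Deformations of Calibrated Submanifolds}, Comm.~Anal.~Geom. {\bf 6}, 705--747, 1998.
\bibitem{MichaelSimon} J.~H.~Michael and L.~M.~Simon, {\it Sobolev and Mean-Value Inequalities on Generalized Submanifolds of $\R^n$}, Comm.~Pure Appl.~Math. {\bf 26}, 361--379, 1973.
\bibitem{Milnor} J.~Milnor, {\it Singular Points of Complex Hypersurfaces}, Ann.~of Math.~Studies {\bf 61}, Princeton University Press, 1968.
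\end{thebibliography}

\end{document}
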